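\documentclass[12pt]{amsart}
\title[Denjoy's theorem for dense subgroups]{No Denjoy counterexamples for dense subgroups of non-solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\Sph{{\mathbb S}}
\newcommand\Prob{{\mathbb P}}
\newcommand\Exp{{\mathbb E}}
\newcommand\g{{\mathfrak g}}
\newcommand\F{{\mathcal F}}
\newcommand\Net{{\mathcal N}}
\newcommand\id{\operatorname{id}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\vol{\operatorname{vol}}
\newcommand\dist{\operatorname{dist}}
\newcommand\eps{\varepsilon}
\newcommand\no{\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

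\begin{abstract}
We prove Denjoy's theorem, in every dimension and in class $C^{1+\alpha}$, for finitely generated dense subgroups of non-solvable Lie groups acting on compact homogeneous spaces. Nothing is assumed about the shape of the blown-up points. Consequently, a minimal isometric action can have a $C^{1+\alpha}$ Denjoy counterexample only if it is virtually an action by translations of a torus. For rotation groups with a spectral gap the theorem holds in class $C^1$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}
\no
S.~Merenkov~\cite{Me19}, improving on theorems of A.~Norton and D.~Sullivan~\cite{NS96} and of A.~Navas~\cite{Na18}, showed that orbits of a minimal translation of $\T^n$, $n\ge2$, cannot be blown up into round balls in class $C^1$. Behind these results lies the search for a Denjoy theorem in higher dimensions: when does regularity force a semi-conjugacy to a minimal isometric system to be injective? The answers given in those papers and in~\cite{Me21} all require geometric information, such as the shape of the wandering domains or an invariant conformal structure.

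Here we prove a Denjoy theorem that requires no such information. It concerns groups of transformations in place of a single translation. Let $G$ be a connected Lie group acting smoothly, faithfully and transitively on a closed manifold $X$ of positive dimension. Let $\Gamma$ be a finitely generated group, and $\gamma\mapsto\bar\gamma$ a homomorphism onto a dense subgroup $\bar\Gamma$ of $G$. A \emph{$C^r$-extension} is an action of $\Gamma$ by $C^r$-diffeomorphisms of a closed connected manifold $M$, together with a continuous map $h\colon M\to X$ such that
$$
h\circ\gamma=\bar\gamma\circ h,\qquad\gamma\in\Gamma.
$$
As in~\cite{NS96}, it has \emph{Denjoy type} if the set $V_h=\{p\in X:\#h^{-1}(p)>1\}$ is non-empty and countable.

\begin{theorem}\label{T:Main}
If $G$ is not solvable and $r>1$, then no $C^r$-extension has Denjoy type.
\end{theorem}

This applies to all finitely generated dense groups of rotations of $\Sph^n$, $n\ge2$, and to dense groups of M\"obius or projective transformations. There is no Diophantine condition, and the action on $M$ need not preserve a volume or be close to the model. Among isometric actions, only the setting of Norton and Sullivan is left over.

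\begin{corollary}\label{C:Isom}
Suppose that a minimal isometric action of a finitely generated group on a closed connected Riemannian manifold $X$, $\dim X\ge1$, has a Denjoy-type $C^r$-extension with $r>1$. Then $X$ is a flat torus, and a subgroup of finite index acts by translations.
\end{corollary}

For semisimple groups, countability can be replaced by a much weaker assumption, and one also obtains the regularity of $h$.

\begin{theorem}\label{T:Cover}
Let $G$ be semisimple and $1<r\le\infty$. For every $C^r$-extension, either $h^{-1}(p)$ is infinite for Lebesgue almost every $p\in X$, or $h$ is a covering map and a local $C^t$-diffeomorphism for all $1\le t<r$.
\end{theorem}

Finally, for compact $G$ we reach class $C^1$, where the statement for circle rotations is false. The spectral gap property is recalled in Subsection~\ref{SS:Walks}.

\begin{theorem}\label{T:C1}
Let $G$ be compact and non-abelian, and consider a $C^1$-extension for which $V_h$ has measure zero.

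{\rm (a)} If the stabilizer of $p\in X$ in $\bar\Gamma$ is trivial, then $h^{-1}(p)$ has zero volume. If $G$ is simple, this holds for all $p\in X$.

{\rm (b)} If $\bar\Gamma$ has a spectral gap and $\dim M=\dim X$, then $h$ is a homeomorphism, and $h^{-1}$ is H\"older continuous with every exponent less than~$1$.
\end{theorem}

Part~(a) excludes wandering domains of any shape. Part~(b) applies, for instance, to every finitely generated dense subgroup of ${\rm SO}(3)$ with algebraic entries.

On the circle, A.~Denjoy~\cite{De32} proved that an irrational rotation has no $C^2$ counterexample. Counterexamples exist in class $C^{2-\eps}$~\cite{He79}, and P.~D.~McSwiggen~\cite{McS93,McS95} constructed them on $\T^n$ in class $C^{n+1-\eps}$. Thus the exception in Corollary~\ref{C:Isom} does occur. Our results say nothing about that case, and in particular nothing about a single translation.

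For non-abelian groups, the closest earlier results that we know are of a different kind. Those of D.~Fisher and G.~Margulis~\cite{FM05}, D.~Dolgopyat and R.~Krikorian~\cite{DK07}, and J.~DeWitt~\cite{DW24} concern small perturbations of isometric actions. The recent preprint~\cite{T26} produces smooth invariant metrics for volume preserving actions of groups with property~(T). In~\cite{GHS08} and~\cite{ER15} a topological conjugacy is given and is shown to be smooth, using hyperbolicity in the first case, and local non-discreteness on the circle in the second. For Denjoy-type constructions with groups of homeomorphisms of spheres, see~\cite{GC26}.

The main step in the proof of Theorem~\ref{T:Main} is to show that the action on $M$ is locally non-discrete in the $C^1$ topology. We find a random walk in a free subgroup of $\Gamma$ that stays bounded in $G$. Its stable manifolds lie in fibers of $h$, so its Lyapunov exponents vanish. Counting then gives two free generators that are close to the identity on a tiny ball, and their iterated commutators converge to the identity on that ball. Playing exponential growth of a group against subexponential growth of derivatives is an idea used by S.~Hurtado, A.~Kocsard and F.~Rodr\'iguez-Hertz~\cite{HKR20}. The use of commutators is due to H.~Zassenhaus and, for diffeomorphisms, to \'E.~Ghys~\cite{Gh93}. For Theorem~\ref{T:Cover} we add the Solovay--Kitaev scheme~\cite{DN06} and an averaging argument in the manner of S.~Bochner and D.~Montgomery. Theorem~\ref{T:C1} is proved independently. Part~(a) is a comparison of entropy with Lyapunov exponents, of the kind familiar for random walks on the circle; cf.~\cite{DKN07}. Part~(b) uses the invariant subspaces of H.~Furstenberg and Y.~Kifer~\cite{FK83}, and a version of the concentration argument of M.~Gromov and V.~Milman~\cite{GM83}.

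\section{Preliminaries}\label{S:Prelim}

\subsection{Extensions}\label{SS:Ext}
We write $d=\dim M$, fix a point $o\in X$, and denote by $m$ a left Haar measure of $G$, by $e$ its identity, and by $\g$ its Lie algebra. Since $\bar\Gamma$ is dense, it acts on $X$ minimally, and ergodically with respect to Lebesgue measure. Hence $h(Z)=X$ for every minimal closed invariant set $Z\subseteq M$. Moreover, if the fibers of $h$ are finite over a set of positive measure, then almost all of them are finite.

\subsection{Maps close to the identity}\label{SS:Close}
Let $1<r\le\infty$, and fix $\alpha\in(0,1)$ with $1+\alpha<r$. Let $B_R\subset\R^d$ be the closed ball of radius $R$ about $0$; all radii will lie in $[1/2,4]$. For a $C^r$ map $f\colon B_R\to\R^d$ put
$$
|f|_{t,R}=\|f-\id\|_{C^t(B_R)}.
$$
We use the same notation for elements of $\Gamma$ read in a chart of $M$. The following estimates, in which the radii are suppressed and $C$ depends only on $d$ and the exponents, are standard; see~\cite[Appendix~A]{Ho76}. First,
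\begin{equation}\label{E:Interp}
|f|_s\le C|f|_0^{1-s/t}|f|_t^{s/t},\qquad 0<s<t.
\end{equation}
Second, if $t\ge1$ and $|f|_1,|g|_1$ are small, then on balls where the maps are defined,
\begin{equation}\label{E:Comp}
|f\circ g|_t\le(1+C|f|_1)|g|_t+C|f|_t,\qquad |f^{-1}|_t\le C|f|_t.
\end{equation}
The first inequality in~\eqref{E:Comp} is the usual estimate for a composition, applied to the last term of $f\circ g-\id=(g-\id)+(f-\id)\circ g$. We write $[f,g]=fgf^{-1}g^{-1}$.

\begin{lemma}\label{L:Products}
There is $c=c(d)>0$ such that if $R'<R$ and $\sum_{i=1}^N|f_i|_{1,R}\le c(R-R')$, then for $t=0$ and for all finite $t\in[1,r]$,
$$
|f_N^{\pm1}\cdots f_1^{\pm1}|_{t,R'}\le C_t\sum_{i=1}^N|f_i|_{t,R},
$$
where $C_t$ is independent of $N$. Moreover,
$$
\bigl|[f_1,f_2]\bigr|_{0,R'}\le C\bigl(|f_1|_{0,R}|f_2|_{1,R}+|f_1|_{1,R}|f_2|_{0,R}\bigr).
$$
\end{lemma}
\begin{proof}
The maps $f_i^{\pm1}$ are defined on $B_{(R+R')/2}$ and move points by at most $|f_i|_{0,R}$. So all partial products send $B_{R'}$ into this ball, and the case $t=0$ follows. Induction in~\eqref{E:Comp} gives the bound $C\exp(C\sum|f_i|_1)\sum|f_i|_t$. We use it first for $t=1$, to see that the partial products remain $C^1$-close to the identity, and then for general $t$. For the last claim, note that $[f_1,f_2]-\id=(f_1f_2-f_2f_1)\circ(f_2f_1)^{-1}$, and apply the Mean Value Theorem to $f_1-\id$ and $f_2-\id$.
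\end{proof}

\begin{lemma}\label{L:Comm}
For each $K\in\N$ there is $\eta=\eta(d,\alpha,K)>0$ with the following property. Let $\F_0$ be a finite set of $C^r$ maps with $|f|_{1+\alpha,2}\le\eta$. Let $\F_{k+1}$ consist of all products of at most $K$ commutators $[f^{\pm1},g^{\pm1}]$ with $f,g\in\F_k$. Then
$$
\sum_{k\ge0}2^k\max_{f\in\F_k}|f|_{t,1}<\infty\qquad\text{for every }t<r.
$$
\end{lemma}
\begin{proof}
Let $a_k(t)$ be the maximum of $|f|_{t,1+2^{-k}}$ over $\F_k$. Put $\theta=\alpha/(1+\alpha)$ and $y_k=a_k(0)^\theta a_k(1+\alpha)^{1-\theta}$. Then $a_k(1)\le Cy_k$ by~\eqref{E:Interp}. As long as $a_k(1)\le c'2^{-k}$, where $c'=c'(d,K)>0$, Lemma~\ref{L:Products} gives
$$
a_{k+1}(0)\le Ca_k(0)a_k(1),\qquad a_{k+1}(t)\le C_t\,a_k(t)\quad(t\ge1).
$$
Hence $y_{k+1}\le C'y_k^{1+\theta}$. If $\eta$ is small enough, induction shows that the condition on $a_k(1)$ always holds, and that $a_k(0)\le Cy_k\le C\exp(-(1+\theta)^k)$. Given $t<r$, choose $t'$ with $\max(t,1)<t'<r$. Since $a_k(t')$ grows at most exponentially, \eqref{E:Interp} shows that $a_k(t)$ decays faster than every exponential.
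\end{proof}

Given a $C^r$-extension, we call a sequence $(\gamma_k)$ in $\Gamma$ \emph{null at} $x\in M$ if $\bar\gamma_k\to e$ and, on some neighborhood of $x$, we have $\gamma_k\to\id$ in $C^t$ for all $t<r$. By~\eqref{E:Interp} it suffices to check uniform convergence and boundedness in each $C^t$. Therefore products and inverses of sequences null at $x$ are null at $x$, and $(\sigma\gamma_k\sigma^{-1})$ is null at $\sigma x$ for each $\sigma\in\Gamma$.

\subsection{Free subgroups and stable manifolds}\label{SS:Free}
We use two known theorems. The first is due to E.~Breuillard and T.~Gelander.

\begin{theorem}\cite[Theorem~1.1]{BG08}\label{T:BG}
Let $\Delta$ be a finitely generated linear group that is not virtually solvable. There is $k\in\N$ such that for every finite symmetric generating set $\Sigma$ of $\Delta$ containing the identity, $\Sigma^k$ contains two elements that freely generate a free group.
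\end{theorem}

The second is a special case of D.~Ruelle's stable manifold theorem.

\begin{theorem}\cite[Theorem~5.1]{Ru79}\label{T:Ruelle}
Let $T$ be an ergodic measure preserving map of a probability space. Let $(f_\omega)$ be a measurable family of maps from a fixed ball about $0$ in $\R^d$ to $\R^d$, with $f_\omega(0)=0$, and with $\|f_\omega\|_{C^{1+\alpha}}$ and $\|(D_0f_\omega)^{-1}\|$ uniformly bounded. If the cocycle $D_0f_\omega$ has a negative Lyapunov exponent, then for almost every $\omega$ there is an embedded disc of positive dimension on which the maps $f_{T^{n-1}\omega}\circ\dots\circ f_\omega$ are defined and tend to $0$.
\end{theorem}

\subsection{Random walks}\label{SS:Walks}
This subsection is needed only for Theorem~\ref{T:C1}. Let $G$ be compact and $m(G)=1$. Let $\mu$ be the uniform measure on a finite symmetric generating set of $\Gamma$ containing the identity. Put $w_n=s_{n-1}\cdots s_0$, where the $s_i$ are independent with law $\mu$, and let $PF(g)=\int F(\bar sg)\,d\mu(s)$. We say that $\bar\Gamma$ has a \emph{spectral gap} if there is $\vartheta\in(0,1)$ such that
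\begin{equation}\label{E:Gap}
\Bigl\|PF-\int F\,dm\Bigr\|_2\le\vartheta\|F\|_2,\qquad F\in L^2(G).
\end{equation}
Y.~Benoist and N.~de Saxc\'e~\cite[Theorem~1.2]{BS16}, extending work of J.~Bourgain and A.~Gamburd, proved this when $G$ is simple and the matrices $\Ad\bar\gamma$ have algebraic entries in some basis of $\g$.

With or without a gap, the $G$-invariant probability measure is the only $\mu$-stationary one on $X$. Indeed, the Ces\`aro averages of $P^nF$ are equicontinuous for continuous $F$, and their limits are constant by the maximum principle. We will also use that, for $p\in X$,
\begin{equation}\label{E:Decay}
\sup_{p'\in X}\Prob(\bar w_np=p')\le\Prob(\bar w_{2n}p=p)^{1/2}\quad\text{decays exponentially}
\end{equation}
in each of two cases. The first is when $G$ is non-abelian and $p$ has trivial stabilizer in $\bar\Gamma$. Then $\bar\Gamma$ is non-amenable by Theorem~\ref{T:BG}, and~\eqref{E:Decay} is Kesten's theorem~\cite{Ke59}. The second is when $G$ is simple. Then $\Prob(\bar w_n\in H)$ decays exponentially for every proper closed subgroup $H$, by~\cite[Proposition~3.2]{BS16}.

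\section{Proof of Theorem~\ref{T:Main}}\label{S:Main}
\no
In the next two lemmas we consider a $C^r$-extension, $r>1$, almost all of whose fibers are finite. We fix a minimal set $Z\subseteq M$ and a continuous finite-dimensional representation $\pi$ of $G$ with non-solvable image.

We also fix finitely many charts of $M$, each extending to a neighborhood of the closure of its domain. To each $y\in M$ we assign, in a Borel way, one of them that contains a ball of definite radius about $y$. For $s$ in a given finite subset of $\Gamma$, the maps
$$
f_{s,y}(u)=s(y+u)-s(y),
$$
written in the charts of $y$ and $s(y)$, are then defined on a common ball about $0$ and are uniformly bounded in $C^{1+\alpha}$. Derivatives are computed in these charts.

\begin{lemma}\label{L:Words}
There are a free subgroup $F\subseteq\Gamma$ of rank three on which $\gamma\mapsto\pi(\bar\gamma)$ is injective, and a compact set $Q\subseteq G$, with the following property. For every $\eps>0$ and all large $N$ there are $x\in Z$ and at least $2^{N-2}$ reduced words $w=s_{N-1}\cdots s_0$ in $F$ such that $\bar w\in Q$ and
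\begin{equation}\label{E:Tame}
\bigl\|\bigl(D_x(s_{j-1}\cdots s_0)\bigr)^{\pm1}\bigr\|\le e^{\eps N},\qquad 1\le j\le N.
\end{equation}
\end{lemma}
\begin{proof}
Since $G$ is connected, every finite index subgroup of $\bar\Gamma$ is dense. So $\pi(\bar\Gamma)$ is not virtually solvable. For each neighborhood $V$ of $e$, the elements $\gamma$ with $\bar\gamma\in V$ generate a subgroup with dense image, and hence generate $\Gamma$. Finitely many of them suffice. By Theorem~\ref{T:BG} there are therefore $a,b\in\Gamma$, with $\bar a,\bar b$ arbitrarily close to $e$, such that $\pi(\bar a)$ and $\pi(\bar b)$ are free generators.

Let $F$ be the group freely generated by $b_i=a^iba^{-i}$, $i=0,1,2$, and let $S=\{b_i^{\pm1}\}$. Fix a compact neighborhood $U$ of $e$, put $Q=UU^{-1}$, and choose $a,b$ so that
\begin{equation}\label{E:Overlap}
m(U\cap\bar b_i^{-1}U)>\tfrac23m(U),\qquad i=0,1,2.
\end{equation}

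\smallskip\no
\emph{A bounded set on which $F$ branches.}
For almost every $g\in G$ the set $Z\cap h^{-1}(go)$ is finite and non-empty. Integrating its normalized counting measure against $dm(g)$, we get a measure $\hat m$ on $G\times Z$. It is invariant under the action $\gamma(g,x)=(\bar\gamma g,\gamma x)$. For a measurable set $Y\subseteq G\times Z$ put
$$
\deg_Y(z)=\#\{s\in S:sz\in Y\},\qquad \mathcal E(Y)=\sum_{i=0}^2\hat m(Y\cap b_i^{-1}Y).
$$
Thus $\mathcal E(Y)$ is the measure of the set of edges with both ends in $Y$. Let $Y_0=U\times Z$ and $Y_{j+1}=\{z\in Y_j:\deg_{Y_j}(z)\ge3\}$. Each deleted point takes at most two edges with it, so the invariance of $\hat m$ gives
$$
\mathcal E(Y_{j+1})\ge\mathcal E(Y_j)-2\hat m(Y_j\setminus Y_{j+1}).
$$
For $Y=\bigcap_jY_j$ we obtain $\mathcal E(Y)\ge\mathcal E(Y_0)-2m(U)>0$ from~\eqref{E:Overlap}. Hence $0<\hat m(Y)<\infty$. Since $S$ is finite, $\deg_Y\ge3$ on $Y$.

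\smallskip\no
\emph{The non-backtracking walk.}
Consider the Markov chain on the pairs $(z,s)\in Y\times S$ with $sz\in Y$ that moves from $(z,s)$ to $(sz,s')$, where $s'\ne s^{-1}$ is chosen uniformly among the $\deg_Y(sz)-1\ge2$ admissible letters. A pair $(z',s')$ has $\deg_Y(z')-1$ predecessors, and each leads to it with probability $1/(\deg_Y(z')-1)$. So the product of $\hat m$ and the counting measure is stationary. After normalizing it, we get a stationary process $(z_j,s_j)_{j\in\Z}$, where $z_j=(g_j,x_j)$ and $z_{j+1}=s_jz_j$. The words $s_{n-1}\cdots s_0$ are reduced, and their images $g_ng_0^{-1}$ lie in $Q$.

We claim that all Lyapunov exponents of the cocycle $D_{x_0}s_0$ vanish on almost every ergodic component of this process. If one is negative, Theorem~\ref{T:Ruelle} applied to $f_{s_0,x_0}$ gives a disc of points $y$ with $\dist(s_{n-1}\cdots s_0y,x_n)\to0$. Applying $h$, we find
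$$
\dist\bigl(g_ng_0^{-1}h(y),\,g_ng_0^{-1}h(x_0)\bigr)\to0.
$$
Since $Q$ is compact, $h(y)=h(x_0)$. But the fiber of $x_0$ is almost surely finite, a contradiction. The same argument for the inverse cocycle excludes positive exponents.

It follows that, for large $N$, the bounds~\eqref{E:Tame} hold at $x=x_0$ with probability at least $1/2$. The same is then true conditionally on some value of $(z_0,s_0)$. Given this value, each word of length $N$ has probability at most $2^{1-N}$. This gives the required $2^{N-2}$ words.
\end{proof}

\begin{lemma}\label{L:Null}
At every point of $Z$ there is a null sequence $(\gamma_k)$ with $\pi(\bar\gamma_k)\ne\id$ for all $k$.
\end{lemma}
\begin{proof}
Let $\eta=\eta(d,\alpha,1)$ be as in Lemma~\ref{L:Comm}. Let $V$ be the image under $\exp$ of a ball about $0$ in $\g$ so small that
\begin{equation}\label{E:Zass}
\bigl|\log[g,g']\bigr|\le\tfrac12\max(|\log g|,|\log g'|),\qquad g,g'\in V.
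\end{equation}
Put
$$
\kappa=3d^2+2d+5d/\alpha,\qquad L=2^{N/(2\kappa)},\qquad\rho=L^{-5/\alpha},
$$
and apply Lemma~\ref{L:Words} with $e^{\eps N}=L$. We take $N$ large; in particular, $N\le L$. The constants below do not depend on $N$.

Let $w=s_{N-1}\cdots s_0$ be one of the resulting words. Let $x_j$ and $A_j$ be the value and the derivative of $s_{j-1}\cdots s_0$ at $x$, with $x_0=x$ and $A_0=I$. The maps
$$
\Phi_j(u)=\rho^{-1}A_{j+1}^{-1}f_{s_j,x_j}(\rho A_ju)
$$
are defined on $B_4$, and $\Phi_j(0)=0$, $D_0\Phi_j=I$. The $\alpha$-H\"older constant of $D\Phi_j$ is at most $CL^2(\rho L)^\alpha\le CL^{-2}$. Thus $|\Phi_j|_{1+\alpha,4}\le CL^{-2}$. Applying Lemma~\ref{L:Products} to $\Psi_w=\Phi_{N-1}\circ\dots\circ\Phi_0$, we get
\begin{equation}\label{E:Affine}
w(x+\rho u)=w(x)+\rho A_w\Psi_w(u),\qquad|\Psi_w|_{1+\alpha,3}\le C/L,
\end{equation}
where $A_w=D_xw$ and $\|A_w^{\pm1}\|\le L$.

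The words can be divided into at most $CL^{3d^2}(L^2/\rho)^d=C2^{N/2}$ classes such that, for $w$ and $v$ in one class, the points $w(x)$ and $v(x)$ are assigned the same chart, and
$$
\|A_w-A_v\|\le L^{-2},\qquad|w(x)-v(x)|\le\rho L^{-2},\qquad\bar v^{-1}\bar w\in V.
$$
Here the last condition costs only a constant factor, because $Q$ is compact. By~\eqref{E:Affine}, in the chart $u\mapsto x+\rho u$ we have $v^{-1}w=\Psi_v^{-1}\circ T\circ\Psi_w$ on $B_2$, where
$$
T(u)=A_v^{-1}A_wu+\rho^{-1}A_v^{-1}\bigl(w(x)-v(x)\bigr).
$$
The affine map $T$ satisfies $|T|_{1+\alpha,3}\le C/L$. Hence $|v^{-1}w|_{1+\alpha,2}\le C/L\le\eta$ in this chart.

Some class contains at least $2^{N/2}/C>4N+1$ words. Fix a word $v$ in it. The elements $v^{-1}w$, with $w$ in the class, are distinct and have length at most $2N$. An abelian subgroup of $F$ is cyclic, and so contains at most $4N+1$ elements of length at most $2N$. Therefore two of these elements, $a_0$ and $b_0$, do not commute, and so freely generate a free group.

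From now on $N$ and the chart are fixed. Put
$$
a_{k+1}=[a_k,b_k],\qquad b_{k+1}=[a_k^{-1},b_k^{-1}].
$$
By induction $a_k$ and $b_k$ are free generators, so $\pi(\bar a_k)\ne\id$. By~\eqref{E:Zass} and Lemma~\ref{L:Comm}, the sequence $(a_k)$ is null at every interior point of the ball $x+\rho B_1$. Since $x\in Z$ and $Z$ is minimal, the orbit of each point of $Z$ enters the interior of this ball. A conjugate of $(a_k)$ is then null at that point.
\end{proof}

We now prove Theorem~\ref{T:Main}. Suppose that $V_h$ is non-empty and countable. Then almost every fiber is a point, and Lemma~\ref{L:Null} applies with $\pi=\Ad$. As $h(Z)=X$, there is $x\in Z$ with $h^{-1}(h(x))=\{x\}$. Take a sequence $(\gamma_k)$ null at $x$ with $\bar\gamma_k\ne e$, and a chart centered at $x$ in which $|\gamma_k|_{1,1}\to0$. By compactness, $h(x)$ has a neighborhood $O$ with $h^{-1}(O)\subseteq B_{1/2}$.

Write $\bar\gamma_k=\exp(t_k\xi_k)$ with $|\xi_k|=1$ and $0<t_k\to0$. We may assume that $\xi_k\to\xi$. The vector field induced by $\xi$ on the homogeneous space $X$ is real analytic. It is not identically zero, because $G$ acts faithfully, so its zero set is nowhere dense. The set $V_h$ is invariant, hence dense, and we can choose $p\in V_h\cap O$ at which this field does not vanish. There are then a ball $W$ about $p$ and $c>0$ such that, for large $k$,
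$$
ct_k\le\dist(\bar\gamma_kp',p')\le t_k/c,\qquad p'\in W.
$$

Pass to a subsequence for which this always holds, $\sum_kt_k/c$ is less than the radius of $W$, and $2\sum_{j>k}t_j<c^2t_k$ for all $k$. For $A\subseteq\N$ let $\omega_{A,k}$ be the product of the $\gamma_j$ with $j\in A$ and $j\le k$, with larger indices to the left. By Lemma~\ref{L:Products} we may also assume that every $\omega_{A,k}-\id$ is $\frac12$-Lipschitz on $B_{1/2}$.

The points $\bar\omega_{A,k}p$ stay in $W$ and converge to a point $p_A$. If $k$ is the first index at which $A$ and $A'$ differ, then
$$
\dist(p_A,p_{A'})\ge ct_k-\frac2c\sum_{j>k}t_j>0.
$$
Let $y\ne y'$ be points of $h^{-1}(p)\subseteq B_{1/2}$. Then $|\omega_{A,k}y-\omega_{A,k}y'|\ge|y-y'|/2$, and passing to subsequential limits gives two distinct points of $h^{-1}(p_A)$. So $V_h$ contains the uncountably many points $p_A$, a contradiction.
\qed

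\begin{proof}[Proof of Corollary~\ref{C:Isom}]
The closure of the given group of isometries is a compact Lie group acting transitively on $X$. Its identity component $G$ is still transitive, since $X$ is connected. The elements acting by isometries in $G$ form a subgroup of finite index, which is finitely generated and has dense image in $G$. By Theorem~\ref{T:Main}, $G$ is solvable, hence a torus. A faithful transitive action of an abelian group is simply transitive, so $X$ is this torus with a translation invariant metric.
\end{proof}

\section{Proof of Theorem~\ref{T:Cover}}\label{S:Cover}
\no
Let $G$ be semisimple. By Subsection~\ref{SS:Ext}, we may assume that almost all fibers of $h$ are finite. We first show that all small elements of $G$ lift locally to $M$.

\begin{lemma}\label{L:Lift}
Let $x$ belong to a minimal set $Z$. There are a chart centered at $x$ and, for all $g$ in a neighborhood of $e$, maps $f_g\colon B_{1/2}\to B_1$ such that
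$$
h\circ f_g=g\circ h,\qquad\sup_g|f_g|_{t,1/2}<\infty\ \text{ for all }t<r,\qquad\lim_{g\to e}|f_g|_{1,1/2}=0.
$$
\end{lemma}
\begin{proof}
Write $\g=\g_1\oplus\dots\oplus\g_\ell$ with $\g_i$ simple, and use on $\g$ the maximum of norms on the factors. A \emph{scale} is a tuple $\delta=(\delta_1,\dots,\delta_\ell)$ of positive numbers. It acts on $\g$ by multiplying $\g_i$ by $\delta_i$. Scales are multiplied coordinatewise, and $\|\delta\|=\max\delta_i$. The Campbell--Hausdorff formula, applied in each factor, gives for bounded $\xi,\xi'$ and small scales
\begin{equation}\label{E:BCH}
\begin{split}
\delta^{-1}\log\bigl(\exp(\delta\xi)\exp(\delta\xi')\bigr)&=\xi+\xi'+O(\|\delta\|),\\
(\delta\delta')^{-1}\log\bigl[\exp(\delta\xi),\exp(\delta'\xi')\bigr]&=[\xi,\xi']+O(\|\delta\|+\|\delta'\|).
\end{split}
\end{equation}

\smallskip\no
\emph{Step 1: commutators of nets.}
Let $J=\dim G$. As $\g=[\g,\g]$, there are unit vectors $\xi_j,\xi_j'$, $1\le j\le J$, whose brackets $[\xi_j,\xi_j']$ form a basis. Choose $\tau\in(0,1/4)$ so that this remains true when each vector is moved by at most $\tau$. Multiplying the norm by a large constant and dividing the vectors by it does not affect $\tau$. So we may assume that $|[\xi,\xi']|\le\tau|\xi||\xi'|/(8J)$ for all $\xi,\xi'$.

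Call a finite set $\Net\subset\Gamma$ a \emph{$\delta$-net} if for each $\xi$ with $|\xi|\le1$ there is $\gamma\in\Net$ with $\bar\gamma=\exp(\delta\zeta)$ and $|\zeta-\xi|\le\tau$. We claim that there are $K\in\N$ and $\delta_*\in(0,1)$, depending only on $G$, with the following property. If $\Net$ is a $\delta$-net and $\Net'$ is a $\delta'$-net, where $\|\delta\|,\|\delta'\|\le\delta_*$, then the products of at most $K$ commutators of elements of $\Net\cup\Net'$ form a $\delta\delta'$-net.

Indeed, choose $\gamma_j\in\Net$ and $\gamma_j'\in\Net'$ whose vectors $\zeta_j$ and $\zeta_j'$ are within $\tau$ of $\xi_j$ and $\xi_j'$. The brackets $[\zeta_j,\zeta_j']$ form a basis and have norm at most $\tau/(2J)$. So each $\xi$ with $|\xi|\le1$ is within $\tau/4$ of an integer combination $\sum n_j[\zeta_j,\zeta_j']$. These bases range over a compact set of bases, so $\sum|n_j|$ is bounded by a constant $K$. By~\eqref{E:BCH}, the product $\prod[\gamma_j,\gamma_j']^{n_j}$ approximates $\xi$ as required if $\delta_*$ is small.

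\smallskip\no
\emph{Step 2: a net close to the identity near $x$.}
Apply Lemma~\ref{L:Null} to the adjoint representation on $\g_i$. This gives a sequence $(\gamma_{i,k})_k$ null at $x$ such that $\log\bar\gamma_{i,k}$ has non-zero $i$-th component. Suppose that $(\gamma_k)$ is null at $x$ and the first $i-1$ components of $\log\bar\gamma_k$ are non-zero. For large $k$, each of the first $i$ components of $\log(\bar\gamma_k\bar\gamma_{i,k}^{\,j})$ vanishes for at most one $j\in\{0,\dots,i\}$. So for some $j$ none of them does. By induction we obtain a sequence $(\gamma_k)$, null at every point of an open neighborhood $B$ of $x$, such that
$$
\bar\gamma_k=\exp(\delta^{(k)}\xi^{(k)}),
$$
where $\delta^{(k)}$ is a scale, $\|\delta^{(k)}\|\to0$, and all components of $\xi^{(k)}$ have norm one. We may assume that $\xi^{(k)}\to\xi$.

Let $R=\{\sigma\in\Gamma:\sigma^{-1}x\in B\}$. For $\sigma\in R$ the sequence $(\sigma\gamma_k\sigma^{-1})$ is null at $x$. Finitely many translates of $B$ cover $Z$, so finitely many right translates of $R$ cover $\Gamma$. Hence the closure of the image of $R$ in $G$ has non-empty interior. By analyticity, the vectors $\Ad(\bar\sigma)\xi$, $\sigma\in R$, span the same space as $\Ad(G)\xi$. This space is an ideal with non-zero projection to every factor, so it is $\g$.

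Choose $\sigma_1,\dots,\sigma_J\in R$ such that the vectors $\Ad(\bar\sigma_j)\xi$ form a basis. Choose $\lambda$ so large that the lattice generated by the vectors $\lambda^{-1}\Ad(\bar\sigma_j)\xi$ is $\tau/2$-dense in $\g$. By~\eqref{E:BCH}, for large $k$ the products $\prod_j(\sigma_j\gamma_k\sigma_j^{-1})^{n_j}$, with $(n_j)$ in a suitable finite set independent of $k$, form a $\lambda\delta^{(k)}$-net. Each of these finitely many sequences is null at $x$. So in one fixed chart centered at $x$ there are nets of arbitrarily small scale whose elements have arbitrarily small $|\cdot|_{1+\alpha,3}$.

\smallskip\no
\emph{Step 3: all scales.}
Let $\Net_1$ be such a net, of scale $\delta$ with $\|\delta\|\le\delta_*$. For $n\ge2$ let $\Net_n$ be the $\delta^n$-net obtained by Step~1 from $\Net_{\lfloor n/2\rfloor}$ and $\Net_{\lceil n/2\rceil}$. By Lemma~\ref{L:Products}, we can choose $\Net_1$ so that $\F_0=\Net_1\cup\Net_2$ satisfies the hypothesis of Lemma~\ref{L:Comm} for the constant $K$ of Step~1. By induction, $\Net_n\subseteq\F_k$ for $2^k\le n\le2^{k+1}$. Therefore
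\begin{equation}\label{E:Sum}
\sum_n\max_{\gamma\in\Net_n}|\gamma|_{t,1}<\infty,\qquad t<r.
\end{equation}

Let $\Delta=\max_i1/\delta_i$. Suppose that $|\delta^{-n}\log g|\le1$, where $n$ is large. Then $\zeta=\delta^{-n-1}\log g$ has norm at most $\Delta$. If $|\zeta|>1$, choose $\gamma\in\Net_{n+1}$ approximating $\zeta/|\zeta|$. By~\eqref{E:BCH}, replacing $g$ with $g\bar\gamma^{-1}$ lowers $|\zeta|$ by at least $1/2$. After at most $2\Delta$ such steps we have $|\zeta|\le1$, and we continue with $n+1$ in place of $n$.

This produces a finite or infinite sequence $\beta_1,\beta_2,\dots$ in $\Gamma$, made up of at most $2\Delta$ elements of each $\Net_j$, $j>n$, such that $\bar\beta_i\cdots\bar\beta_1\to g$. By Lemma~\ref{L:Products}, $|\beta_i\cdots\beta_1|_{t,1/2}$ is at most $2\Delta C_t$ times the tail of~\eqref{E:Sum} beyond $n$. Let $f_g$ be a subsequential uniform limit of these products on $B_{1/2}$, where $n$ is chosen as large as possible for the given $g\ne e$, and let $f_e=\id$. The bounds pass to the limit for non-integer $t$, and all assertions follow.
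\end{proof}

To prove Theorem~\ref{T:Cover}, consider the set of points near which $h$ is a local $C^t$-diffeomorphism for all $1\le t<r$. It is open and invariant. If it is not all of $M$, its complement contains a minimal set $Z$, and $Z$ contains a point $x$ whose fiber is finite. We will show that such a point belongs to our set. This will finish the proof, since a local homeomorphism between closed connected manifolds is a covering.

Take the maps $f_g$ of Lemma~\ref{L:Lift}. They are injective for $g$ near $e$. If $y$ is close to $x$, then $gh(y)=h(x)$ for some $g$ close to $e$, which may be chosen to depend only on $h(y)$. The point $f_g(y)$ is close to $x$ and lies in the finite fiber of $x$, so $f_g(y)=x$. Hence $h$ is injective near $x$. It is also open near $x$, because $h(f_g(y))=gh(y)$ and $f_g(y)\to y$ as $g\to e$. So $h$ has a continuous local inverse $\phi$ near $p_0=h(x)$, the dimensions of $M$ and $X$ agree, and
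\begin{equation}\label{E:Local}
f_g(\phi(p))=\phi(gp)
\end{equation}
for $g$ near $e$ and $p$ near $p_0$. In particular, $f_g(y)$ is jointly continuous near $(e,x)$.

Let $\psi$ be a smooth probability density with respect to a right Haar measure $dg$, supported very close to $e$. In our chart, put $\Theta(y)=\int f_g(y)\psi(g)\,dg$. This map is $C^t$ for all $t<r$ and is $C^1$-close to the identity, so it is a $C^t$-diffeomorphism near $x$. Let $p\mapsto g_p$ be smooth near $p_0$, with $g_pp_0=p$ and $g_{p_0}=e$. By~\eqref{E:Local},
$$
\Theta(\phi(p))=\int\phi(gp)\psi(g)\,dg=\int\phi(gp_0)\psi(gg_p^{-1})\,dg,
$$
and the right-hand side is $C^\infty$ in $p$. Thus $\phi$ is $C^t$ for all $t<r$. By~\eqref{E:Local} it has constant rank near $p_0$. An injective map of constant rank is an immersion, so $\phi$ is a local $C^t$-diffeomorphism, and so is $h$.
\qed

\section{Proof of Theorem~\ref{T:C1}}\label{S:C1}
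\no
We use the notation of Subsection~\ref{SS:Walks}. Embed $M$ smoothly in a Euclidean space, and give it the induced metric. For almost every $g\in G$, let $\phi(g)$ be the only point of $h^{-1}(go)$. The map $\phi\colon G\to M$ is measurable, and
$$
\phi(\bar\gamma g)=\gamma\phi(g).
$$
So the measure $\nu=\phi_*m$ is $\Gamma$-invariant. It is the only $\mu$-stationary probability measure on $M$, since every such measure projects to the invariant measure of $X$, which gives no mass to $V_h$.

Let $E(x)\subseteq T_xM$ be a measurable invariant field of subspaces. The bounded function $j(s,x)=\log|\det(D_xs|_{E(x)})|$, where $s$ is a generator, satisfies $j(s^{-1},sx)=-j(s,x)$. Since $\mu$ is symmetric and $\nu$ is invariant, $j$ has mean zero. Therefore
\begin{equation}\label{E:Zero}
\int\Exp\log\bigl|\det(D_xw_n|_{E(x)})\bigr|\,d\nu(x)=0,\qquad n\ge1.
\end{equation}

\begin{proof}[Proof of part {\rm (a)}]
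The quantity $\frac1n\Exp\log|\det D_xw_n|$ is the integral of a fixed continuous function against the average of the laws of $w_0x,\dots,w_{n-1}x$. All limits of these averages are stationary, hence equal to $\nu$. By~\eqref{E:Zero} with $E=TM$, the quantity tends to $0$, boundedly in $x$.

Suppose that $\Omega=h^{-1}(p)$ has positive volume. Jensen's inequality on $\Omega$ gives
$$
\Exp\log\vol(w_n\Omega)\ge\log\vol(\Omega)+\frac1{\vol(\Omega)}\int_\Omega\Exp\log|\det D_xw_n|\,dx=o(n).
$$
On the other hand, $w_n\Omega=h^{-1}(\bar w_np)$, and distinct fibers are disjoint. So
$$
\Exp\log\vol(w_n\Omega)\le\log\Exp\vol(w_n\Omega)\le\log\Bigl(\vol(M)\sup_{p'}\Prob(\bar w_np=p')\Bigr).
$$
This contradicts~\eqref{E:Decay}.
\end{proof}

For part~(b) we assume~\eqref{E:Gap}, and show that $\phi$ lies in every Sobolev space $W^{1,q}$, $q<\infty$. Stable manifolds are not available in class $C^1$. They are replaced by the following one-sided bound.

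\begin{lemma}\label{L:NoContr}
For every $\eps>0$ there is $\beta>0$ such that, for each large $n$, there is $t_0>0$ with the following property. If $x,y\in M$, $0<t\le t_0$ and $|x-y|>t$, then
$$
\Prob\bigl(|w_nx-w_ny|>e^{-\eps n}t\bigr)\ge\beta.
$$
\end{lemma}
\begin{proof}
Let $\hat\nu$ be a stationary measure for the induced action on the unit tangent bundle, and put $\lambda=\int\Exp\log|Dw_1(v)|\,d\hat\nu(v)$. We claim that $\lambda\ge0$. It suffices to treat ergodic $\hat\nu$. Put
$$
E(x)=\Bigl\{v\in T_xM:\limsup_{n\to\infty}\tfrac1n\log|Dw_n(v)|\le\lambda\ \text{ almost surely}\Bigr\}.
$$
This is a measurable field of linear subspaces. Conditioning on the first step shows that $Ds(E(x))\subseteq E(sx)$ for each generator $s$, and equality holds by symmetry. Since $\hat\nu$ projects to $\nu$, Birkhoff's theorem gives $E(x)\ne0$ for $\nu$-almost every $x$. If $\lambda<0$, then by Hadamard's inequality
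$$
\limsup_{n\to\infty}\tfrac1n\log\bigl|\det(D_xw_n|_{E(x)})\bigr|\le\lambda<0
$$
almost surely. These functions are uniformly bounded, so Fatou's lemma contradicts~\eqref{E:Zero}. The claim is proved.

It follows that $\Exp\log|Dw_n(v)|\ge-\eps n/4$ for all large $n$ and all unit vectors $v$. Otherwise, a limit of the averaged laws of the walks starting from exceptional vectors would be a stationary measure with $\lambda\le-\eps/4$. Since $\log|Dw_n(v)|\le Cn$, we deduce that $|Dw_n(v)|\ge e^{-\eps n/2}$ with probability at least $\beta=\eps/(4C+2\eps)$.

Fix such an $n$. There are finitely many possible maps $w_n$, all of class $C^1$. So there is $\rho>0$ such that, if $|x-y|\le\rho$, then $|w_nx-w_ny|\ge e^{-\eps n}|x-y|$ with probability at least $\beta$. If $|x-y|\ge\rho$, then $|w_nx-w_ny|$ is always at least some $t_0>0$. The lemma follows.
\end{proof}

For $u\in G$ put $\Delta_u(g)=\phi(gu)-\phi(g)$.

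\begin{lemma}\label{L:Reverse}
For every $q\in[2,\infty)$ there is $C_q$ such that $\|\Delta_u\|_q\le C_q\|\Delta_u\|_2$ for all $u\in G$.
\end{lemma}
\begin{proof}
Choose $\eps>0$ with $\vartheta^2<e^{-\eps(q+1)}$, and let $\beta$ be given by Lemma~\ref{L:NoContr}. Fix $n$ so large that the lemma applies and $b=e^{-\eps n}$ satisfies $(2/\beta)^2\vartheta^{2n}\le b^{q+1}$. Let $A_t=\{g:|\Delta_u(g)|>t\}$. Since $\Delta_u(\bar w_ng)=w_n\phi(gu)-w_n\phi(g)$, we have $P^n1_{A_{bt}}\ge\beta$ on $A_t$ for $t\le t_0$. By~\eqref{E:Gap},
$$
\beta\,m(A_t)\le m(A_t)m(A_{bt})+\vartheta^n\bigl(m(A_t)m(A_{bt})\bigr)^{1/2}.
$$

Put $t_1=(2/\beta)^{1/2}\|\Delta_u\|_2$, which we may assume positive. If $bt\ge t_1$, then $m(A_{bt})\le\beta/2$ by Chebyshev's inequality, and therefore
$$
m(A_t)\le(2/\beta)^2\vartheta^{2n}m(A_{bt})\le b^{q+1}m(A_{bt}).
$$
Iteration gives $m(A_t)\le(t_1/(bt))^{q+1}$ for $t\le t_0$. Since $|\Delta_u|$ is bounded by the diameter of $M$, we get $m(A_t)\le C(t_1/t)^{q+1}$ for all $t>0$, with $C$ independent of $u$. Integrating $qt^{q-1}m(A_t)$, and using $m(A_t)\le1$ for $t\le t_1$, proves the lemma.
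\end{proof}

\begin{lemma}\label{L:Lip}
There is $C$ such that $\|\Delta_u\|_2\le C\dist(u,e)$ for all $u\in G$.
\end{lemma}
\begin{proof}
Otherwise there are $u_k$ such that $\ell_k=\|\Delta_{u_k}\|_2$ satisfies $\ell_k/\dist(u_k,e)\to\infty$. Then $u_k\to e$, and so $\ell_k\to0$. The functions $\Delta_{u_k}/\ell_k$ have norm one in $L^2$, and are bounded in $L^4$ by Lemma~\ref{L:Reverse}. They tend weakly to $0$, because for smooth $\psi$,
$$
\int\Delta_u\psi\,dm=\int\phi(g)\bigl(\psi(gu^{-1})-\psi(g)\bigr)\,dm(g)=O(\dist(u,e)).
$$

Let $v_k(g)$ be the orthogonal projection of $\Delta_{u_k}(g)/\ell_k$ to $T_{\phi(g)}M$. As $\Delta_{u_k}\to0$ in measure and the action is $C^1$, we have
\begin{equation}\label{E:Almost}
v_k-\Delta_{u_k}/\ell_k\to0,\qquad v_k(\bar\gamma g)-D\gamma(v_k(g))\to0
\end{equation}
in measure, for each $\gamma\in\Gamma$. Thus $(v_k)$ is bounded in $L^4$, tends weakly to $0$, and $\|v_k\|_2\to1$. After passing to a subsequence, $|\langle v_k,v_l\rangle_{L^2}|\le1/k$ for $l>k$.

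Let $\mathcal B$ be the direct sum of $d+1$ copies of $TM$, on which $\Gamma$ acts continuously. Define $V_k=(v_k,\dots,v_{k+d})\colon G\to\mathcal B$. By the $L^4$ bound, a subsequence of the measures $(V_k)_*m$ converges to a probability measure $\Lambda$, and the second moments converge as well. So the $d+1$ coordinate vectors $e_0,\dots,e_d$ of a point of $\mathcal B$ are orthonormal as vector-valued functions in $L^2(\Lambda)$.

Let $F$ be continuous with compact support on $\mathcal B$. By~\eqref{E:Almost}, $F(V_k(\bar\gamma g))-F(\gamma V_k(g))\to0$ in measure. Hence $\Lambda$ is invariant. Applying~\eqref{E:Gap} to $F\circ V_k$ and passing to the limit, we also get
$$
\Bigl\|\int F\circ s\,d\mu(s)-\int F\,d\Lambda\Bigr\|_{L^2(\Lambda)}\le\vartheta\|F\|_{L^2(\Lambda)}.
$$
By density this holds for all $F\in L^2(\Lambda)$, so $\Lambda$ is ergodic.

At each point of $\mathcal B$, the vectors $e_0,\dots,e_d$ lie in one $d$-dimensional tangent space. So the subspace $\{c\in\R^{d+1}:\sum c_ie_i=0\}$ is non-zero. It is a $\Gamma$-invariant measurable function of the point, and thus is constant $\Lambda$-almost everywhere. This gives a non-trivial linear relation between $e_0,\dots,e_d$ in $L^2(\Lambda)$, contrary to their orthonormality.
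\end{proof}

\begin{proof}[Proof of part {\rm (b)}]
Lemmas~\ref{L:Reverse} and~\ref{L:Lip} give $\|\Delta_u\|_q\le C_q\dist(u,e)$. So $\phi\in W^{1,q}(G)$ for all $q<\infty$. By Morrey's inequality, $\phi$ agrees almost everywhere with a map that is H\"older continuous with every exponent less than~$1$. By continuity, this map takes values in $M$, is invariant under right multiplication by the stabilizer of $o$, and induces a map $X\to M$ that is a right inverse of $h$. A continuous injection between closed connected manifolds of the same dimension is a homeomorphism, by invariance of domain. So $h$ is its inverse.
\end{proof}

\section{Concluding remarks}
\no
The proof of Theorem~\ref{T:C1}(a) also excludes wandering domains on tori, when the translation is replaced by a large group of automorphisms. Let $\Gamma$ be a finitely generated Zariski dense subgroup of ${\rm SL}_n(\Z)$, $n\ge2$. Consider a $C^1$-action semi-conjugate to its linear action on $\T^n$, with $V_h$ of measure zero. If $p\in\T^n$ has trivial stabilizer, then $p$ is not rational, and by~\cite{BFLM11} the random walk starting from $p$ equidistributes to Lebesgue measure. So for each $x\in h^{-1}(p)$ the laws of $w_kx$ converge to the lift of Lebesgue measure, which is invariant. This and Kesten's theorem are all that the proof uses. Hence $h^{-1}(p)$ has zero volume.

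The first alternative in Theorem~\ref{T:Cover} occurs for the projection $X\times\Sph^1\to X$. We know of no example in which the two manifolds have the same dimension.

\begin{conjecture}
If $G$ is compact and semisimple, then for every $C^1$-extension with $\dim M=\dim X$ the map $h$ is a covering.
\end{conjecture}

In class $C^r$, $r>1$, Theorem~\ref{T:Cover} reduces this to the case where almost every fiber is infinite. In class $C^1$, with $V_h$ of measure zero and $G$ simple, it would follow from Theorem~\ref{T:C1} and the conjecture that every finitely generated dense subgroup has a spectral gap; see~\cite{BS16}.

\end{document}
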